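\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OTV}{\mathcal{O}_{\mathrm{TV}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TR}{\mathrm{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\jx}{\langle x\rangle}

\title{Likelihood ratio estimators of arbitrary order\\ for the linear response of stationary states}
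\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study likelihood ratio estimators for the response of steady-state averages of a diffusion to a perturbation of its drift. For every $p\ge1$ we give an explicit weight which, combined with any scheme of weak order $p$, has a bias of order $p$ in the time step. The dimension is arbitrary, and the noise may be multiplicative and degenerate. The bias due to the finite integration time $T$ is of order $1/T$, and it becomes exponentially small if the weight is switched off near both ends of the trajectory. These rates are sharp, and the variance stays bounded. For elliptic diffusions on the torus and schemes with Gaussian increments, the estimates hold uniformly over bounded measurable observables.
\end{abstract}

\section{Introduction}

Transport coefficients such as the mobility or the shear viscosity measure how the steady state of a stochastic system moves under a small forcing. Let $\mu^\varepsilon$ be the invariant measure of a diffusion whose drift $b$ is replaced by $b+\varepsilon F$. For an observable $\theta$, the quantity to compute is
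\begin{equation}\label{eq:derivative}
\rho(\theta)=\frac{d}{d\varepsilon}\mu^\varepsilon(\theta)\Big|_{\varepsilon=0}.
\end{equation}
The standard methods are finite differences in $\varepsilon$ and Green--Kubo formulas \cite{LS,survey}. The likelihood ratio method \cite{Glynn} instead multiplies a time average of $\theta$ along the unperturbed dynamics by the linearized Girsanov weight. If the time average is centered, the variance stays bounded as the integration time $T$ grows \cite{AKR,GO,WP}. This is the centered likelihood ratio (CLR) method.

Plech\'a\v{c}, Stoltz and Wang \cite{PSW} analyzed this method for discretized diffusions. They consider elliptic dynamics on the torus and smooth observables, and assume a minorization condition uniform in the time step $h$. They bound the bias by
\begin{equation}\label{eq:old}
C\big(h^p+T^{-1/2}\big),\qquad p\in\{1,2\}.
\end{equation}
Their second order weight is fitted to the scheme, and it requires either dimension one or additive noise. In \cite{PSW2} the same authors introduce martingale product estimators and prove orders one and two for splitting schemes of Langevin dynamics, again with a finite time error $T^{-1/2}$. These are also the orders reported in the recent survey \cite{survey}.

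We construct, for every $p$, a CLR estimator with bounded variance and bias at most
\begin{equation}\label{eq:new}
C\Big(h^p+\frac{\e^{-\kappa\tau}}{T}\Big).
\end{equation}
Here $\tau\in[0,T]$ is the length of two buffers, one at each end of the trajectory, on which the weight is not accumulated. This improves on \eqref{eq:old} in four ways.
\begin{itemize}
\item The same formula serves for all schemes of weak order $p$, in all dimensions and for multiplicative noise. It contains no derivative of the coefficients or of $\theta$.
\item With $\tau=0$ the finite time bias is $O(1/T)$. This applies in particular to the first order estimator of \cite{PSW}. With $\tau=T$ it is exponentially small. Both terms of \eqref{eq:new} are attained.
\item In the setting of \cite{PSW}, the observable need only be bounded and measurable, and the minorization assumption can be dropped.
\item Degenerate noise and unbounded state spaces are allowed. For smooth $\theta$, the scheme need not be ergodic as long as $T$ is polynomial in $1/h$.
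\end{itemize}
For example, suppose that $F=\sigma U$, where $\sigma$ is the diffusion coefficient. The second order case not covered in \cite{PSW} is then settled, without any correction term, by the weight
\begin{equation}\label{eq:intro2}
\sum_n U(X_n)\cdot\Big(\frac32\Delta W_n-\frac12\Delta W_{n+1}\Big).
\end{equation}

The idea is to read the response function as a one-sided time derivative of a correlation function. We approximate this derivative by a finite difference over $p$ consecutive steps, and integrate it with an end-corrected quadrature rule. Both formulas are classical. Their use here means that only the weak order of the scheme matters, and not the form of its increments. The analysis uses Poisson equations as in \cite{MST,PSW}, approximate inverses as in \cite{LMS,PSW}, and the telescoping argument of \cite{TT}. Writing the estimator as a covariance is taken from \cite{AKR}, and the buffers are related to the time-lagged weights of \cite{WA}. For measurable observables we let the scheme act on densities rather than on test functions.

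Some restrictions remain. As for any Girsanov weight, $F$ must lie in the range of $\sigma$. The coefficients and the local error of the scheme must be smooth, so Metropolized schemes are not covered.

Sections~\ref{sec:cont} and~\ref{sec:disc} describe the continuous and the discrete dynamics. Section~\ref{sec:main} defines the estimator and proves the main results. Section~\ref{sec:bench} shows on a solvable example that the rates are sharp. Section~\ref{sec:tech} contains three technical proofs.

\section{Linear response in continuous time}\label{sec:cont}

\subsection{The dynamics and its response function}

Let $\mathcal X=\mathbb T^{d_1}\times\mathbb R^{d_2}$ and $d=d_1+d_2$. For $x=(x',x'')\in\mathcal X$ put $\jx=(1+|x''|^2)^{1/2}$. We consider
\begin{equation}\label{eq:sde}
dX(t)=b(X(t))\,dt+\sigma(X(t))\,dW(t),\qquad \cL=b\cdot\nabla+\tfrac12\sigma\sigma^\TR:\nabla^2,
\end{equation}
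where $W$ is a standard Brownian motion of any finite dimension.

Let $\cS$ be the space of smooth functions whose derivatives of all orders grow at most polynomially. A family in $\cS$ is \emph{bounded} if for each $k\ge0$ there are $C,m$ such that $|\nabla^k\varphi|\le C\jx^m$ for all its members. We write $\varphi_h=\cO(h^a)$ if the functions $h^{-a}\varphi_h$ form a bounded family. For operators, $\mathcal R_h=\cO(h^a)$ means that the functions $h^{-a}\mathcal R_h\varphi$ form a bounded family whenever $\varphi$ ranges over one. The positive constants $C,\kappa,m$ may change from line to line. They never depend on the time step, the integration time or the number of realizations.

\begin{assumption}\label{a:dyn}
The entries of $b,\sigma,F$ belong to $\cS$. The process \eqref{eq:sde} does not explode and has an invariant probability measure $\mu$ with finite moments of all orders. With $\Pi\varphi=\varphi-\mu(\varphi)$, for each bounded family of functions $\varphi$ there is $\kappa>0$ such that the functions $\e^{\kappa t}\e^{t\cL}\Pi\varphi$, $t\ge0$, form a bounded family.
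\end{assumption}

The next assumption is used only for non-smooth observables. A star denotes the adjoint in $L^2(\mu)$.

\begin{assumption}\label{a:rev}
The measure $\mu$ has a smooth positive density $f$ with $\nabla\log f\in\cS$. The time reversal of the stationary process, which has generator $\cL^*$, also satisfies Assumption~\ref{a:dyn}.
\end{assumption}

By the \emph{elliptic case} we mean the setting of \cite{PSW}: $\mathcal X=\mathbb T^d$, the coefficients are smooth, and $\sigma$ is square and invertible. Both assumptions then hold. Indeed, the transition density is smooth and positive for $t>0$. Doeblin's argument gives exponential decay in the supremum norm, and smoothing upgrades it to every $C^k$ norm. The time reversal is again elliptic. For underdamped Langevin dynamics, estimates of the type in Assumption~\ref{a:dyn} are proved in \cite{Talay,Kopec}, and time reversal only flips the momenta.

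For $\theta\in\cS$, the function $\widehat\theta=\int_0^\infty\e^{t\cL}\Pi\theta\,dt\in\cS$ solves the Poisson equation $-\cL\widehat\theta=\Pi\theta$. The linear response is
\begin{equation}\label{eq:rho}
\rho(\theta)=\mu(F\cdot\nabla\widehat\theta)=\int_0^\infty R(t)\,dt,\qquad R(t)=\mu\big(F\cdot\nabla\e^{t\cL}\theta\big).
\end{equation}
Under Assumption~\ref{a:rev},
\begin{equation}\label{eq:R}
R(t)=\mu(\theta\phi_t),\qquad \phi_t=\e^{t\cL^*}\phi,\qquad \phi=-f^{-1}\operatorname{div}(fF).
\end{equation}
Since $\mu(\phi)=0$, this extends $\rho$ to measurable $\theta$ of polynomial growth, and all derivatives of $R$ still decay exponentially.

In the elliptic case, $d\mu^\varepsilon/d\mu$ is a convergent power series in $\varepsilon$ with values in $L^2(\mu)$, whose linear term gives \eqref{eq:rho}; see \cite[Section~5]{LS} or \cite[Section~2.1]{PSW}. Hence $\int_0^\infty R$ equals the derivative \eqref{eq:derivative} for every bounded measurable $\theta$. In general we take this integral as the definition of $\rho(\theta)$.

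\subsection{Two forms of the weight process}

Suppose that we record, together with $X$, a process $Y$ with $dY=\beta(X)\,dt+\varsigma(X)\,dW$. We assume throughout that
\[
F=\sigma U,\qquad U=\varsigma^\TR u,
\]
for some vector field $u$ with entries in $\cS$. The linearized Girsanov weight is then $\int U\cdot dW=\int u\cdot(dY-\beta\,dt)$. We use one of two choices.
\begin{itemize}
\item[(W)] $Y=W$, so that $\beta=0$, $\varsigma=\Id$ and $\sigma u=F$.
\item[(X)] $Y$ is the lift of $X$ to $\mathbb R^d$, so that $\beta=b$, $\varsigma=\sigma$ and $\sigma\sigma^\TR u=F$.
\end{itemize}
Both are available in the elliptic case. Choice (X) needs no access to the random numbers inside the scheme.

Let $\cD\varphi=\beta\varphi+\varsigma\sigma^\TR\nabla\varphi$, so that
\begin{equation}\label{eq:uD}
u\cdot\cD\varphi=(u\cdot\beta)\varphi+F\cdot\nabla\varphi.
\end{equation}
Put $\bar P_h=\e^{h\cL}$. It\^o's formula for the product of $Y(t)-Y(0)$ and the martingale $(\e^{(h-t)\cL}\varphi)(X(t))$ gives
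\begin{equation}\label{eq:Qbar}
\bar Q_h\varphi(x):=\E_x\big[(Y(h)-Y(0))\varphi(X(h))\big]=\int_0^h\e^{t\cL}\cD\,\e^{(h-t)\cL}\varphi(x)\,dt.
\end{equation}

\section{The discrete dynamics}\label{sec:disc}

\subsection{Weak numerical schemes}

For $0<h\le h^*$ we consider schemes
\[
X_{n+1}=X_n+\Phi_h(X_n,\zeta_n),\qquad \Delta Y_n=\Psi_h(X_n,\zeta_n).
\]
The $\zeta_n$ are i.i.d.\ and independent of $X_0$, whose law $\mu_0$ has finite moments of all orders. For choice (X), $\Psi_h=\Phi_h$. We decrease $h^*$ when needed, and always take $ph^*\le1$, where $p$ is the order defined below. Let $\cF_n$ be generated by $X_0,\zeta_0,\dots,\zeta_{n-1}$, let $\|\cdot\|_r$ be the $L^r$ norm of random variables, and put
\[
P_h\varphi(x)=\E_x\varphi(X_1),\qquad Q_h\varphi(x)=\E_x[\Delta Y_0\,\varphi(X_1)],\qquad n_h=\lceil1/h\rceil .
\]

\begin{assumption}[Weak order $p$]\label{a:order}
\leavevmode
\begin{itemize}
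\item[(i)] For each $r\ge2$ there are $C,m$ such that, for all $n$ and $h$,
\[
\E_x\langle X_n\rangle^r\le C\jx^m,\qquad \E|\Phi_h(x,\zeta_0)|^r+\E|\Psi_h(x,\zeta_0)|^r\le Ch^{r/2}\jx^m .
\]
\item[(ii)] For each monomial $q$ of degree at most $2$, the operators
\[
\varphi\mapsto\E_x[q(\Delta Y_0)\varphi(X_1)]\quad\text{and}\quad\varphi\mapsto\E_x[q(Y(h)-Y(0))\varphi(X(h))]
\]
differ by $\cO(h^{p+1})$. In particular $P_h-\bar P_h$ and $Q_h-\bar Q_h$ are $\cO(h^{p+1})$.
\end{itemize}
\end{assumption}

For choice (X), part (ii) is the usual local condition for weak order $p$, applied to the equation lifted to $\mathbb R^d$. For choice (W), it is the same condition for the pair $(X,W)$.

We call a scheme \emph{regular} if $\zeta_0$ is a random vector whose law does not depend on $h$ and has all moments, and
\[
\Phi_h(x,\zeta)=\Phi(x,\sqrt h,\zeta),\qquad\Psi_h(x,\zeta)=\Psi(x,\sqrt h,\zeta).
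\]
Here $\Phi$ and $\Psi$ are smooth in $(x,z)\in\mathcal X\times[0,1]$ and vanish at $z=0$, and each of their derivatives is bounded by a polynomial in $\jx+|\zeta|$. For such schemes, a Taylor expansion in $z$ shows that it suffices to check (ii) pointwise.

In the elliptic case, we call a regular scheme \emph{Gaussian} if $\zeta=(G,V)$ with $G\sim\mathcal N(0,\Id)$ independent of $V$, the smoothness and the bounds extend to derivatives in $G$, and $\partial_z\Phi(x,0,\zeta)=\sigma(x)G$.

The Euler--Maruyama scheme and the second order scheme used in \cite{PSW} are Gaussian. So are the weak Taylor schemes of every order \cite[Chapter~14]{KP}. To see this, split $W$ on a step into a linear function and an independent bridge. The iterated integrals then become polynomials in $\sqrt h$, $G$ and finitely many functionals $V$ of the rescaled bridge. Applied to the pair $(X,W)$, all these schemes return $\Delta W_n=\sqrt h\,G_n$. They therefore satisfy Assumption~\ref{a:order} for both choices.

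\subsection{Ergodicity of the discrete chain}

Some of our statements use the following condition.

\begin{assumption}[Uniform ergodicity]\label{a:erg}
The kernel $P_h$ has an invariant probability measure $\mu_h$. For each $m$ there are $C,\kappa,m'$ such that, for all $n$, $h$ and all measurable $\varphi$ with $|\varphi|\le\jx^m$,
\[
|P_h^n\varphi(x)-\mu_h(\varphi)|\le C\e^{-\kappa nh}\jx^{m'}.
\]
\end{assumption}

Taking $n=0$ shows that the moments of $\mu_h$ are then bounded uniformly in $h$. The assumption follows from the minorization condition of \cite{PSW}; see \cite{LMS} for splitting schemes of Langevin dynamics. For Gaussian schemes it is automatic.

\begin{proposition}\label{p:erg}
In the elliptic case, a Gaussian scheme satisfying Assumption~\ref{a:order} satisfies Assumption~\ref{a:erg}.
\end{proposition}

Closely related results are obtained by Malliavin calculus in \cite{Kulik,BR}. We give a short proof in Section~\ref{sec:erg}.

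\subsection{The discrete Poisson equation and time averages}

For $\varphi$ in a bounded family, let $\psi=h\sum_{k\ge0}\bar P_h^k\Pi\varphi$. Then $\psi=\cO(1)$ and $(\Id-\bar P_h)\psi=h\Pi\varphi$. Therefore
\begin{equation}\label{eq:poisson}
\varphi=\mu(\varphi)+\frac{\Id-P_h}{h}\psi+h^p\varphi',\qquad \varphi'=\frac{P_h-\bar P_h}{h^{p+1}}\psi=\cO(1).
\end{equation}
We shall repeatedly use Burkholder's inequality for martingale differences $D_j$, in the form $\|\sum D_j\|_r\le C_r(\sum\|D_j\|_r^2)^{1/2}$ for $r\ge2$ \cite{HH}.

\begin{lemma}\label{l:avg}
Let Assumptions~\ref{a:dyn} and~\ref{a:order} hold. For $\varphi$ in a bounded family,
\begin{equation}\label{eq:marg}
|\E\varphi(X_n)-\mu(\varphi)|\le C(h^p+\e^{-\kappa nh}).
\end{equation}
Next, let $r\ge2$ and $T\ge1$, and let $J$ be an interval of at most $4T/h$ nonnegative integers. Then
\begin{equation}\label{eq:fluct}
\Big\|h\sum_{k\in J}\big(\varphi(X_k)-\E\varphi(X_k)\big)\Big\|_r\le C\sqrt T
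\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\varphi$ lies in a bounded family and $T\le h^{-\ell}$, with $\ell$ fixed;
\item[(ii)] Assumption~\ref{a:erg} holds and $|\varphi|\le\jx^m$, with $m$ fixed.
\end{itemize}
\end{lemma}

\begin{proof}
The estimate \eqref{eq:marg} follows from
\[
\E\varphi(X_n)-\mu_0(\bar P_h^n\varphi)=\sum_{k<n}\E\big[(P_h-\bar P_h)\bar P_h^{n-1-k}\Pi\varphi(X_k)\big],
\]
since the $k$th term is $O(h^{p+1}\e^{-\kappa(n-k)h})$.

It suffices to prove \eqref{eq:fluct} with some deterministic centering. In case (i), iterate \eqref{eq:poisson} $j$ times, with $2jp\ge\ell$. This gives $\varphi=c_h+h^{-1}(\Id-P_h)\psi'+h^{jp}\varphi''$, where $c_h$ is a constant and $\psi',\varphi''=\cO(1)$. Thus $h\sum_J(\varphi(X_k)-c_h)$ consists of two boundary terms, a remainder of norm $O(h^{jp}T)=O(\sqrt T)$, and the sum of the martingale differences $\psi'(X_{k+1})-P_h\psi'(X_k)$. These have norm $O(\sqrt h)$ by Assumption~\ref{a:order}(i), and Burkholder's inequality applies.

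In case (ii), the function $w=\sum_{j\ge0}P_h^{jn_h}(\varphi-\mu_h(\varphi))$ satisfies $|w|\le C\jx^{m'}$ and $(\Id-P_h^{n_h})w=\varphi-\mu_h(\varphi)$. Consider the sum of $\varphi(X_k)-\mu_h(\varphi)$ over the $k\in J$ in one residue class modulo $n_h$. It consists of two boundary terms and $O(T)$ martingale differences, all of norm $O(1)$. Its norm is therefore $O(\sqrt T)$. Summing over the classes and using $hn_h\le2$ gives the claim.
\end{proof}

\section{Linear response estimation with a multistep weight}\label{sec:main}

\subsection{The CLR scheme of order $p$}

Define $a_0,\dots,a_{p-1}$ by
\[
\sum_{j=0}^{p-1}a_jz^j=\sum_{i=0}^{p-1}\frac{(1-z)^i}{i+1}.
\]
On polynomials, differentiation equals $\log(1+\Delta)$, where $\Delta$ is the forward difference. Applying this to a primitive of $q$ gives
\begin{equation}\label{eq:a}
\sum_{j=0}^{p-1}a_j\int_j^{j+1}q(t)\,dt=q(0)\qquad\text{for polynomials $q$ of degree at most $p-1$.}
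\end{equation}
Next set $\delta_k=-1$ for $1\le k\le p-1$ and $\delta_k=0$ for $k>2p-2$. Define the remaining $p-1$ values by the Vandermonde system
\begin{equation}\label{eq:delta}
\sum_{k=p}^{2p-2}\delta_kk^i=\frac{B_{i+1}(p)}{i+1},\qquad i=0,\dots,p-2,
\end{equation}
where the $B_i$ are the Bernoulli polynomials. The first values are
\[
\begin{array}{c|l|l}
p&(a_0,\dots,a_{p-1})&(\delta_1,\dots,\delta_{2p-2})\\\hline
1&1&\text{none}\\
2&3/2,\ -1/2&-1,\ 3/2\\
3&11/6,\ -7/6,\ 1/3&-1,\ -1,\ 83/12,\ -53/12
\end{array}
\]

\medskip\noindent\textbf{Algorithm.} Choose integers $N\ge1$, $M\ge0$ and $s\ge2$. Put
\[
T=Nh,\qquad\tau=Mh,\qquad I=\{M,\dots,M+N-1\},\qquad K=N+2M+p-1 .
\]
\begin{enumerate}
\item Run the scheme for $K+p$ steps, and form the weight increments
\[
\xi_n=u(X_n)\cdot\Big(\sum_{j=0}^{p-1}a_j\Delta Y_{n+j}-h\beta(X_n)\Big).
\]
\item Accumulate
\[
A=\frac1N\sum_{k=0}^{K-1}\theta(X_k),\quad Z=\sum_{n\in I}\xi_n,\quad
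D=\frac1N\sum_{n\in I}\xi_n\sum_{k=1}^{2p-2}\delta_k\big(\theta(X_{n+k})-\theta(X_n)\big).
\]
\item From $s$ independent realizations, with $\bar A=s^{-1}\sum_iA^{(i)}$, return
\[
\cM=\frac1{s-1}\sum_{i=1}^s\big(A^{(i)}-\bar A\big)Z^{(i)}+\frac1s\sum_{i=1}^sD^{(i)}.
\]
\end{enumerate}
The normalization of $A$ is by $N$, not by $K$. The centering is empirical, so no unknown average enters, and
\begin{equation}\label{eq:mean}
\E\cM=\Cov(A,Z)+\E D.
\end{equation}
For $p=1$, $M=0$, choice (W) and the Euler--Maruyama scheme, this is exactly the mean of the first order estimator of \cite{PSW}.

\subsection{Consistency}

\begin{theorem}\label{t:bias}
Let $p\ge1$, and let Assumptions~\ref{a:dyn} and~\ref{a:order} hold. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\theta\in\cS$ and $T\le h^{-\ell}$, where $\ell$ is arbitrary but fixed;
\item[(b)] $\theta\in\cS$ and Assumption~\ref{a:erg} holds;
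\item[(c)] $\theta$ is measurable with $|\theta|\le\jx^{m_0}$, the scheme is regular, and Assumptions~\ref{a:rev} and~\ref{a:erg} hold.
\end{itemize}
Then there are $C,\kappa,h^*>0$ such that, for $h\le h^*$, $T\ge1$ and $0\le\tau\le T$,
\[
|\E\cM-\rho(\theta)|\le C\Big(h^p+\frac{\e^{-\kappa\tau}}T\Big).
\]
In case (c), the constants depend on $\theta$ only through $m_0$.
\end{theorem}

Case (c) and Proposition~\ref{p:erg} give the following statement in the setting of \cite{PSW}.

\begin{corollary}\label{c:ell}
In the elliptic case, take any Gaussian scheme of weak order $p$. There are $C,\kappa,h^*>0$ such that, for every bounded measurable $\theta$ and for $h\le h^*$, $T\ge1$, $0\le\tau\le T$,
\[
|\E\cM-\rho(\theta)|\le C\sup|\theta|\,\Big(h^p+\frac{\e^{-\kappa\tau}}T\Big).
\]
\end{corollary}

The proof uses three lemmas. The first explains the coefficients $a_j$. Define $\Xi_h\varphi(x)=\E_x[\xi_0\varphi(X_p)]$.

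\begin{lemma}\label{l:key}
Under Assumptions~\ref{a:dyn} and~\ref{a:order}, $\ \Xi_h=hF\cdot\nabla\bar P_h^p+\cO(h^{p+1})$.
\end{lemma}

\begin{proof}
By the Markov property,
\begin{equation}\label{eq:Xi}
\Xi_h=u\cdot\Big(\sum_{j=0}^{p-1}a_jP_h^jQ_hP_h^{p-1-j}-h\beta P_h^p\Big).
\end{equation}
Replacing $P_h,Q_h$ by $\bar P_h,\bar Q_h$ changes this by $\cO(h^{p+1})$. By \eqref{eq:Qbar}, the resulting operator is
\begin{equation}\label{eq:Xibar}
\bar\Xi_h=u\cdot\Big(\sum_{j=0}^{p-1}a_j\int_{jh}^{(j+1)h}\mathcal G(t)\,dt-h\beta\bar P_h^p\Big),\qquad\mathcal G(t)=\e^{t\cL}\cD\,\e^{(ph-t)\cL}.
\end{equation}
Each derivative in $t$ replaces the middle factor of $\mathcal G$ by its commutator with $\cL$. Hence $\mathcal G^{(p)}=\cO(1)$ uniformly on $[0,ph]$. Taylor's formula and \eqref{eq:a} show that the sum in \eqref{eq:Xibar} equals $h\mathcal G(0)+\cO(h^{p+1})$. Since $\mathcal G(0)=\cD\bar P_h^p$, the claim follows from \eqref{eq:uD}.
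\end{proof}

Thus $\xi_n$ samples the response function to order $p$, but only at lags of at least $p$ steps. The coefficients $\delta_k$ remove the shorter lags and compensate for them. The next lemma is proved in Section~\ref{sec:quad}.

\begin{lemma}\label{l:quad}
If $R$ is smooth on $[0,\infty)$ and $|R^{(j)}(t)|\le\Lambda\e^{-\kappa t}$ for $0\le j\le p$, then for $h\le1$
\[
\Big|h\sum_{k\ge p}(1+\delta_k)R(kh)-\int_0^\infty R(t)\,dt\Big|\le C_{p,\kappa}\Lambda h^p.
\]
\end{lemma}

Let $\eta_n=\xi_n-\E[\xi_n\mid\cF_n]$ and $\widetilde Z=\sum_{n\in I}\eta_n$. Lemma~\ref{l:key} gives $\Xi_h1=\cO(h^{p+1})$. Since $\xi_n-\eta_n=(\Xi_h1)(X_n)$, we obtain, for $\varphi$ in a bounded family,
\begin{equation}\label{eq:keyeta}
\E_x[\eta_0\varphi(X_p)]=hF\cdot\nabla\bar P_h^p\varphi(x)+\cO(h^{p+1}).
\end{equation}
The variable $\eta_n$ is $\cF_{n+p}$-measurable, and $\|\eta_n\|_r\le2\|\xi_n\|_r\le C\sqrt h$. Along each residue class modulo $p$, the $\eta_n$ are martingale differences. Hence, for every finite set $J$ of indices,
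\begin{equation}\label{eq:etasum}
\Big\|\sum_{n\in J}\eta_n\Big\|_r\le C\sqrt{h|J|}.
\end{equation}
In all three cases of the theorem, Lemma~\ref{l:avg} now gives, for every $r\ge2$,
\begin{equation}\label{eq:moments}
\|A-\E A\|_r\le\frac C{\sqrt T},\qquad\|\widetilde Z\|_r\le C\sqrt T,\qquad\|Z-\E Z-\widetilde Z\|_r\le Ch^p\sqrt T.
\end{equation}

\begin{lemma}\label{l:red}
Let $\psi$ be measurable, with $|\psi|\le C\jx^m$. Put
\[
\vartheta=\frac{\Id-P_h}{h}\psi,\qquad\chi=\psi+h\sum_{k=p}^{2p-2}\delta_kP_h^{k-p}\vartheta,\qquad g(x)=\E_x[\eta_0\chi(X_p)].
\]
For all $N\ge1$ and $M\ge0$,
\begin{equation}\label{eq:identity}
h\,\E\Big[\widetilde Z\sum_{k<K}\vartheta(X_k)+\sum_{n\in I}\eta_n\sum_{k=1}^{2p-2}\delta_k\vartheta(X_{n+k})\Big]=\sum_{n\in I}\E g(X_n)-\E[\widetilde Z\psi(X_K)].
\end{equation}
Suppose in addition that the hypotheses of Theorem~\ref{t:bias} hold, and that $\theta=c_h+\vartheta+\cO(h^p)$ with bounded constants $c_h$. Then
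\begin{equation}\label{eq:reduced}
\E\cM=\frac1T\sum_{n\in I}\E g(X_n)-\frac1T\E[\widetilde Z\psi(X_K)]+O(h^p).
\end{equation}
\end{lemma}

\begin{proof}
Fix $n\in I$, so that $n+p\le K$, and collect the terms $\E[\eta_n\vartheta(X_k)]$ on the left of \eqref{eq:identity}. Those with $k\le n$ vanish. Those with $n<k<n+p$ cancel, because $\delta_{k-n}=-1$. For the others, use
\[
h\sum_{k=n+p}^{K-1}\E[\vartheta(X_k)\mid\cF_{n+p}]=\psi(X_{n+p})-\E[\psi(X_K)\mid\cF_{n+p}].
\]
The total is $\E[\eta_n\chi(X_{n+p})]-\E[\eta_n\psi(X_K)]$, which proves \eqref{eq:identity}.

For \eqref{eq:reduced}, start from \eqref{eq:mean}. By \eqref{eq:moments}, $\Cov(A,Z)=\Cov(A,\widetilde Z)+O(h^p)$. Replacing $\theta$ by $\vartheta$ in $A$ changes this covariance by $O(h^p)$, by the Cauchy--Schwarz inequality and \eqref{eq:fluct} applied to the remainder. In $\E D$, replacing $\theta$ by $\vartheta$ costs $O(h^{p+1/2})$, and then replacing $\xi_n$ by $\eta_n$ costs $O(h^{p+1})$. Since $\E\widetilde Z=0$ and $\E[\eta_n\vartheta(X_n)]=0$, what remains is the left side of \eqref{eq:identity} divided by $T$.
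\end{proof}

A direct Cauchy--Schwarz bound on the second term of \eqref{eq:reduced} gives the $T^{-1/2}$ of \eqref{eq:old}. We do better by using that $X_K$ is correlated only with the most recent increments of the weight.

\begin{proof}[Proof of Theorem~\ref{t:bias}, cases (a) and (b)]
Take $\psi=h\sum_{k\ge0}\bar P_h^k\Pi\theta$. By \eqref{eq:poisson}, $\vartheta=\Pi\theta+\cO(h^p)$, so \eqref{eq:reduced} applies.

\emph{The main term.} Apply Lemma~\ref{l:quad} to $t\mapsto\e^{t\cL}\Pi\theta(x)$ and to its derivatives in $x$. This gives
\[
\bar P_h^p\chi=h\sum_{k\ge p}(1+\delta_k)\bar P_h^k\Pi\theta+\cO(h^{p+1})=\widehat\theta+\cO(h^p).
\]
By \eqref{eq:keyeta}, $g=hF\cdot\nabla\widehat\theta+\cO(h^{p+1})$. It follows from \eqref{eq:marg} and \eqref{eq:rho} that
\[
\frac1T\sum_{n\in I}\E g(X_n)=\rho(\theta)+O\Big(h^p+\frac1N\sum_{n\ge M}\e^{-\kappa nh}\Big)=\rho(\theta)+O\Big(h^p+\frac{\e^{-\kappa\tau}}T\Big).
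\]

\emph{The boundary term.} Let $v_k=\bar P_h^{K-k}\psi$ and $e_k=[(P_h-\bar P_h)v_{k+1}](X_k)$. Since $\mu(\psi)=0$, the functions $\e^{\kappa(K-k)h}v_k$ form a bounded family. In particular $\|e_k\|_2\le Ch^{p+1}\e^{-\kappa(K-k)h}$. Telescoping gives
\[
\E[\psi(X_K)\mid\cF_j]=v_j(X_j)+\sum_{k=j}^{K-1}\E[e_k\mid\cF_j].
\]
Take $j=n+p$, and note that $\E[\eta_ne_k]=0$ for $k\le n$. Then
\[
\E[\eta_n\psi(X_K)]=\E[\eta_nv_{n+p}(X_{n+p})]-\sum_{k=n+1}^{n+p-1}\E[\eta_ne_k]+\E\Big[\eta_n\sum_{k<K}e_k\Big].
\]
The first two terms are $O(h\e^{-\kappa(K-n)h})$, by \eqref{eq:keyeta} and the bound on $e_k$. Since $K-n\ge M$ on $I$, summing over $n$ gives
\[
|\E[\widetilde Z\psi(X_K)]|\le C\e^{-\kappa\tau}+\|\widetilde Z\|_2\sum_{k<K}\|e_k\|_2\le C\big(\e^{-\kappa\tau}+h^p\sqrt T\big).
\]
Inserting both estimates in \eqref{eq:reduced} proves the claim.
\end{proof}

For measurable $\theta$ we need estimates on measures. We write $\nu P$ for the action of a kernel $P$ on a measure $\nu$. For signed measures, $\nu_h=\OTV(h^a)$ means that $\int\jx^m\,d|\nu_h|\le C_mh^a$ for every $m$. The next lemma is proved in Section~\ref{sec:forward}.

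\begin{lemma}\label{l:forward}
Let the scheme be regular, and let Assumptions~\ref{a:dyn}--\ref{a:erg} hold. There is a differential operator $\mathcal E$ with coefficients in $\cS$ such that, uniformly for $w$ in a bounded family,
\begin{equation}\label{eq:fwd}
\begin{aligned}
(w\mu)(P_h-\bar P_h)&=h^{p+1}(\mathcal Ew)\mu+\OTV(h^{p+3/2}),\\
(w\mu)(Q_h-\bar Q_h)&=\OTV(h^{p+1}).
\end{aligned}
\end{equation}
Moreover, with $\phi_t$ as in \eqref{eq:R},
\begin{equation}\label{eq:fwdXi}
\mu_h\Xi_h=h\,\phi_{ph}\,\mu+\OTV(h^{p+1}).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:bias}, case (c)]
Take $\psi=h\sum_{k\ge0}P_h^k(\theta-\mu_h(\theta))$. Then $\vartheta=\theta-\mu_h(\theta)$, so \eqref{eq:reduced} applies, and
\[
\chi=h\sum_{k\ge p}(1+\delta_k)P_h^{k-p}\vartheta.
\]
By Assumption~\ref{a:erg}, $|\psi|+|\chi|\le C\jx^m$ and $\mu_h(\psi)=0$.

\emph{The boundary term.} Cut $I$, starting from its right end, into blocks $I_0,I_1,\dots$ of $n_h$ indices, the last one possibly shorter. The sum $\sum_{n\in I_i}\eta_n$ has $L^2$ norm $O(1)$ by \eqref{eq:etasum}. It is $\cF_j$-measurable for $j=K-M-in_h$. Assumption~\ref{a:erg} gives $\|\E[\psi(X_K)\mid\cF_j]\|_2\le C\e^{-\kappa(\tau+i)}$. Summing over $i$, we get $|\E[\widetilde Z\psi(X_K)]|\le C\e^{-\kappa\tau}$.

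\emph{The initial layer.} Use \eqref{eq:identity} with $X_0=x$, $M=0$ and $N=l\le n_h$. By \eqref{eq:etasum} and Assumption~\ref{a:order}(i), its left side and its last term are bounded by $C\jx^m$. Hence
\[
\Big|\sum_{n<l}P_h^ng(x)\Big|\le C\jx^m\qquad(l\le n_h).
\]
Now cut $I$ into blocks starting from its left end, and apply Assumption~\ref{a:erg} to these block sums. This gives
\[
\Big|\sum_{n\in I}\E g(X_n)-N\mu_h(g)\Big|\le C\sum_{i\ge0}\e^{-\kappa(\tau+i)}\le C\e^{-\kappa\tau}.
\]
It remains to show that $\mu_h(g)/h=\rho(\theta)+O(h^p)$.

\emph{The stationary value.} We have $g=\Xi_h\chi-(\Xi_h1)P_h^p\chi$ and $\Xi_h1=\cO(h^{p+1})$. By \eqref{eq:fwdXi},
\begin{equation}\label{eq:stat}
\frac{\mu_h(g)}h=h\sum_{j\ge0}(1+\delta_{p+j})\,\mu\big(\phi_{ph}P_h^j\vartheta\big)+O(h^p).
\end{equation}
Since $\mu(\phi_t)=0$, we have $\mu(\phi_t\vartheta)=R(t)$. Also $(\phi_t\mu)\bar P_h=\phi_{t+h}\mu$. Telescoping therefore gives
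\[
\mu\big(\phi_{ph}P_h^j\vartheta\big)-R((p+j)h)=\sum_{i<j}\big[(\phi_{(p+i)h}\,\mu)(P_h-\bar P_h)\big]\big(P_h^{j-1-i}\vartheta\big).
\]
The functions $\e^{\kappa t}\phi_t$ form a bounded family. By \eqref{eq:fwd} and Assumption~\ref{a:erg}, the right side is $O(jh^{p+1}\e^{-\kappa jh})$. These errors contribute $O(h^p)$ to \eqref{eq:stat}. Thus
\[
\frac{\mu_h(g)}h=h\sum_{k\ge p}(1+\delta_k)R(kh)+O(h^p),
\]
and Lemma~\ref{l:quad} concludes the proof. The only information on $\theta$ used in these estimates is $|\theta|\le\jx^{m_0}$.
\end{proof}

\subsection{Variance analysis}

\begin{theorem}\label{t:var}
Under the hypotheses of Theorem~\ref{t:bias}, $\Var\cM\le C/s$. In cases (a) and (b), if $h\to0$, $T\to\infty$ and $\tau/T\to0$ with $s$ fixed, then
\[
\Var\cM\longrightarrow\frac{\mu(|\sigma^\TR\nabla\widehat\theta|^2)\,\mu(|U|^2)+\rho(\theta)^2}{s-1}.
\]
\end{theorem}

The limit depends neither on $p$ nor on the scheme, so a higher order costs no variance asymptotically. The Gaussian limit behind it is the analogue of the one obtained in \cite{GO} for a fixed Markov chain.

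\begin{proof}
The sample covariance in $\cM$ has variance
\begin{equation}\label{eq:samplevar}
\frac1s\Big(\E\big[(A-\E A)^2(Z-\E Z)^2\big]-\frac{s-2}{s-1}\Cov(A,Z)^2+\frac{\Var A\,\Var Z}{s-1}\Big).
\end{equation}
This is at most $C/s$ by \eqref{eq:moments}. Since $\|D\|_2\le C\sqrt h$, the first claim follows, and $D$ does not affect the limit.

For the limit, take $\psi=h\sum_{k\ge0}\bar P_h^k\Pi\theta=\widehat\theta+\cO(h)$. Define
\[
\Delta\widetilde Y_n=\Delta Y_n-\E[\Delta Y_n\mid\cF_n],\qquad
H_n=\big(\psi(X_{n+1})-P_h\psi(X_n),\ u(X_n)\cdot\Delta\widetilde Y_n\big).
\]
We claim that
\begin{equation}\label{eq:martapprox}
\Big\|\big(T(A-\E A),\,Z-\E Z\big)-\sum_{n\in I}H_n\Big\|_2=o(\sqrt T).
\end{equation}
For the first component, \eqref{eq:poisson} and \eqref{eq:fluct} bound the error by $C(1+\sqrt\tau+h^p\sqrt T)$. For the second, the variable
\[
\eta_n-\sum_ja_ju(X_{n+j})\cdot\Delta\widetilde Y_{n+j}
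\]
is $\cF_{n+p}$-measurable, is centered given $\cF_n$, and has $L^2$ norm $O(h)$. Its sum over $I$ has norm $O(\sqrt{hT})$. Since $\sum_ja_j=1$, shifting indices costs only $O(\sqrt h)$. Together with \eqref{eq:moments}, this proves \eqref{eq:martapprox}.

By Assumption~\ref{a:order}(ii), the conditional covariance matrix of $H_n$ is $h\Sigma+\cO(h^2)$ evaluated at $X_n$, where
\[
\Sigma=\begin{pmatrix}|\sigma^\TR\nabla\widehat\theta|^2&F\cdot\nabla\widehat\theta\\F\cdot\nabla\widehat\theta&|U|^2\end{pmatrix}.
\]
By Lemma~\ref{l:avg}, $N^{-1}\sum_I\Sigma(X_n)\to\mu(\Sigma)$ in $L^2$. Moreover $T^{-2}\sum_I\E|H_n|^4=O(h/T)$. The martingale central limit theorem \cite[Corollary~3.1]{HH} shows that $(\sqrt T(A-\E A),(Z-\E Z)/\sqrt T)$ converges in law to $\mathcal N(0,\mu(\Sigma))$. All moments converge, by \eqref{eq:moments}. Inserting the Gaussian moments in \eqref{eq:samplevar} gives the limit.
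\end{proof}

\begin{remark}
For a root mean square error of order $\mathrm{tol}$, take $h\asymp\mathrm{tol}^{1/p}$, $s\asymp\mathrm{tol}^{-2}$ and $\tau=T\approx\kappa^{-1}\log(1/\mathrm{tol})$. This choice falls under case (a). The total number of time steps is
\[
O\big(\mathrm{tol}^{-2-1/p}\log(1/\mathrm{tol})\big).
\]
The bound \eqref{eq:old} guarantees only $O(\mathrm{tol}^{-4-1/p})$, with $p\le2$. We do not claim that the logarithm is necessary.
\end{remark}

\subsection{The second order scheme}

For $p=2$ and smooth observables, the correction $D$ can be omitted.

\begin{corollary}
Let $p=2$. In cases (a) and (b) of Theorem~\ref{t:bias},
\[
|\Cov(A,Z)-\rho(\theta)|\le C\Big(h^2+\frac{\e^{-\kappa\tau}}T\Big).
\]
For choice (W), $Z$ is the weight \eqref{eq:intro2}.
\end{corollary}

\begin{proof}
Lemma~\ref{l:key} gives $\E_x[\xi_0\theta(X_0)]=\cO(h^3)$ and $\E_x[\xi_0\theta(X_2)]=hF\cdot\nabla\theta+\cO(h^2)$. Since $Q_h=h\cD+\cO(h^2)$, we also have
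\[
\E_x[\xi_0\theta(X_1)]=u\cdot\Big(\tfrac32Q_h\theta-\tfrac12P_h(\theta\,Q_h1)-h\beta P_h\theta\Big)=\tfrac32hF\cdot\nabla\theta+\cO(h^2).
\]
With $(\delta_1,\delta_2)=(-1,3/2)$ the terms of order $h$ cancel, so $\E D=O(h^2)$.
\end{proof}

\section{An exactly solvable benchmark}\label{sec:bench}

On $\mathbb T$, take $b=0$, $\sigma=1$, $F(x)=\cos2\pi x$ and $\theta(x)=\sin2\pi x$. With $\lambda=2\pi^2$ we have $R(t)=\pi\e^{-\lambda t}$ and $\rho=\pi/\lambda$. Let $X_0$ be uniform, and use choice (W) with
\[
X_{n+1}=X_n+c\,\Delta W_n,\qquad c=1+\alpha h^p .
\]
For each fixed $\alpha\in\mathbb R$, this is a Gaussian scheme of weak order $p$.

\begin{proposition}
For each $p$ there are $\alpha$ and $C$ such that, for small $h$, $T\ge1$ and $0\le\tau\le T$,
\[
|\E\cM-\rho|\ge\frac1C\Big(h^p+\frac{\e^{-2\lambda\tau}}T\Big).
\]
\end{proposition}

\begin{proof}
Put $y=\lambda c^2h$. Gaussian integration by parts and $\sum_ja_j=1$ give $\E[\xi_n\theta(X_{n+k})]=\pi ch\,\e^{-ky}$ for $k\ge p$. This expectation vanishes for $k\le0$, and the lags $0<k<p$ cancel in \eqref{eq:mean}. Therefore
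\[
\E\cM=\frac\rho c\;y\sum_{k\ge p}(1+\delta_k)\e^{-ky}-\frac{\pi ch^2}{T}\,\frac{\e^{-(M+p)y}(1-\e^{-Ny})}{(1-\e^{-y})^2}.
\]
The function $y\sum_{k\ge p}(1+\delta_k)\e^{-ky}$ extends analytically to $y=0$. By Lemma~\ref{l:quad} it equals $1+q_py^p+O(y^{p+1})$, where $q_p$ depends only on $p$. Hence
\[
\E\cM-\rho=-\rho(\alpha-q_p\lambda^p)h^p+O(h^{p+1})-\frac\rho\lambda\big(1+O(h)\big)\frac{\e^{-\lambda c^2\tau}(1-\e^{-\lambda c^2T})}T .
\]
For $\alpha>q_p\lambda^p$, the two main terms have the same sign.
\end{proof}

\begin{remark}
Assumption~\ref{a:erg} cannot be dropped in case (c), even when $T\le 1/h$. In the example, take $p=1$, $c=1$, $X_0=0$ and $\Delta W_n=\pm\sqrt h$ with equal probabilities, where $\sqrt h$ is rational. The chain visits only rational points, so the estimator is the same for $\theta$ and for $\theta\mathbf 1_{\mathbb Q}$. By case (a), its mean tends to $\pi/\lambda$ as $h\to0$ and $T\to\infty$. However, $\rho(\theta\mathbf 1_{\mathbb Q})=0$.
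\end{remark}

\section{Technical results}\label{sec:tech}

\subsection{The quadrature rule}\label{sec:quad}

\begin{proof}[Proof of Lemma~\ref{l:quad}]
Let $\mathcal I(t)=\int_0^tR$. Apply the Euler--Maclaurin formula on $[ph,\infty)$, and then Taylor's formula at $0$:
\begin{align*}
\int_0^\infty R-h\sum_{k\ge p}R(kh)&=\sum_{j=0}^{p-1}\frac{B_j(0)}{j!}h^j\mathcal I^{(j)}(ph)+O(\Lambda h^p)\\
&=\sum_{n=1}^{p-1}\frac{B_n(p)}{n!}h^nR^{(n-1)}(0)+O(\Lambda h^p).
\end{align*}
The second line uses $\mathcal I(0)=0$ and $B_n(p)=\sum_j\binom njB_j(0)p^{n-j}$. By Taylor's formula and \eqref{eq:delta}, the sum $h\sum_{k=p}^{2p-2}\delta_kR(kh)$ has the same expansion.
\end{proof}

\subsection{Action of the scheme on densities}\label{sec:forward}

\begin{proof}[Proof of Lemma~\ref{l:forward}]
\emph{Step 1: an expansion in total variation.} Let $\omega(x,z,\zeta)$ be either $1$ or a component of $\Psi$. Let $\mathcal T_h\varphi(x)=\E[\omega\,\varphi(x+\Phi)]$, evaluated at $z=\sqrt h$. Thus $\mathcal T_h$ is $P_h$ or a component of $Q_h$.

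Since $\Phi$ vanishes at $z=0$, we have $|\nabla_x\Phi|\le Cz(\jx+|\zeta|)^{m_1}$ for some $m_1\ge1$. Fix $0<\alpha<1/(2m_1)$, and let $|\zeta|\le h^{-\alpha}$ and $0\le z\le\sqrt h$. For small $h$, $|\nabla_x\Phi|\le1/2$ on the region $\jx<3h^{-\alpha}$. The lift of this region to $\mathbb R^d$ is convex, so $x\mapsto x+\Phi$ is a diffeomorphism of the region onto its image.

Let $\gamma$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The functions $w_h=w\,\gamma(h^\alpha\jx)$ form a bounded family. The image of the measure $\omega w_hf\,dx$ under the diffeomorphism has a density $\varrho(y,z,\zeta)$, determined by
\[
\varrho(x+\Phi,z,\zeta)=\frac{\omega\,w_hf}{\det(\Id+\nabla_x\Phi)}.
\]
Differentiating in $z$ at fixed $y$ amounts to applying $\partial_z-[(\Id+\nabla_x\Phi)^{-1}\partial_z\Phi]\cdot\nabla_x$ to the right side. Since $\nabla\log f\in\cS$, for each $j$ we get
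\[
|(\partial_z^j\varrho)(x+\Phi,z,\zeta)|\le C(\jx+|\zeta|)^mf(x).
\]
Changing variables back to $x$ shows that each integral $\int\langle y\rangle^{m'}|\partial_z^j\varrho|\,dy$ is bounded by a polynomial in $|\zeta|$, uniformly in $z$ and $h$. At $z=0$ we have $\partial_z^j\varrho=j!\,f\mathcal A_j(\zeta)w_h$. Here $\mathcal A_j(\zeta)$ is a differential operator that does not depend on $h$, and its coefficients and their derivatives are polynomially bounded in $(x,\zeta)$.

Apply Taylor's formula in $z$, and integrate over $|\zeta|\le h^{-\alpha}$. Both $\mu$ and $\zeta$ have all moments. By Markov's inequality, removing the two truncations costs $\OTV(h^a)$ for every $a$. With $\mathcal A_j=\E\mathcal A_j(\zeta)$, we obtain
\[
(w\mu)\mathcal T_h=\sum_{j=0}^{2p+2}h^{j/2}(\mathcal A_jw)\mu+\OTV(h^{p+3/2}).
\]

The measures $(w\mu)\bar P_h$ and $(w\mu)\bar Q_h$ have densities $\e^{h\cL^*}w$ and $\int_0^h\e^{(h-t)\cL^*}\cD^*\e^{t\cL^*}w\,dt$ with respect to $\mu$. By Assumption~\ref{a:rev} and Taylor's formula, they have expansions of the same form. Against a smooth compactly supported test function, the numerical and exact measures differ by $O(h^{p+1})$, by Assumption~\ref{a:order}. Their coefficients of order $j<2p+2$ therefore coincide. This proves \eqref{eq:fwd}.

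\emph{Step 2: the invariant measure.} Conservation of mass in \eqref{eq:fwd} gives $\mu(\mathcal E1)=0$. Let $w_1=\int_0^\infty\e^{t\cL^*}\mathcal E1\,dt\in\cS$, so that $\cL^*w_1=-\mathcal E1$ and $\mu(w_1)=0$. The signed measure $\nu=(1+h^pw_1)\mu$ has mass one. By \eqref{eq:fwd},
\[
\nu P_h-\nu=h^{p+1}(\mathcal E1+\cL^*w_1)\mu+\OTV(h^{p+3/2})=\OTV(h^{p+3/2}).
\]
This measure has mass zero, so Assumption~\ref{a:erg} yields
\begin{equation}\label{eq:muh}
\nu-\mu_h=\sum_{n\ge0}(\nu-\nu P_h)P_h^n=\OTV(h^{p+1/2}).
\end{equation}

\emph{Step 3: the weight.} If $|\varphi|\le\jx^m$, then $|\Xi_h\varphi|\le C\sqrt h\jx^{m'}$. Hence \eqref{eq:muh} gives $\mu_h\Xi_h=\nu\Xi_h+\OTV(h^{p+1})$.

For $w\in\cS$, let \eqref{eq:Xi} act on $w\mu$, and replace the factors by their exact counterparts from left to right. Each replacement acts on a density from a bounded family, so it costs $\OTV(h^{p+1})$ by \eqref{eq:fwd}. The remaining factors preserve this estimate, by Assumption~\ref{a:order}(i). Thus $(w\mu)\Xi_h=(\bar\Xi_h^*w)\mu+\OTV(h^{p+1})$.

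The Taylor argument of Lemma~\ref{l:key} applies equally to the adjoint of \eqref{eq:Xibar}, by Assumption~\ref{a:rev}. It gives
\[
\bar\Xi_h^*w=h\,\e^{ph\cL^*}(F\cdot\nabla)^*w+\cO(h^{p+1}).
\]
Since $(F\cdot\nabla)^*1=\phi$, taking $w=1$ and $w=w_1$ proves \eqref{eq:fwdXi}.
\end{proof}

\subsection{Ergodicity of Gaussian schemes}\label{sec:erg}

\begin{proof}[Proof of Proposition~\ref{p:erg}]
Let $d_{\mathrm{TV}}\in[0,1]$ be the total variation distance. We first prove
\begin{equation}\label{eq:tvlip}
d_{\mathrm{TV}}\big(P_h^{n_h}(x,\cdot),P_h^{n_h}(y,\cdot)\big)\le C(|x-y|+h)
\end{equation}
by a discrete version of the Bismut--Elworthy--Li formula \cite{EL}.

Write $\Phi_h=\sqrt h\,\sigma(x)G+h\Theta$. For some $m\ge1$, $\Theta$ and its derivatives of order at most two in $(x,G)$ are bounded by $C(1+|\zeta|)^m$. Fix $0<\alpha<1/(2m)$, and let $\gamma$ be the cutoff used above. Condition $V$ on $|V|\le h^{-\alpha}$, and give $G$ the density
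\[
q(G)\propto\gamma(h^\alpha|G|)^2\e^{-|G|^2/2}.
\]
This changes the law of $\zeta$ by $O(h^2)$ in total variation, and hence $P_h^{n_h}$ by $O(h)$. The density $q$ is even, and its moments and $\int|\nabla q|^2/q$ are bounded uniformly in $h$. Let $\widetilde P$ be the modified kernel and $X_n$ the modified chain started at $x$.

Let $J_n$ be the derivative of $X_n$ with respect to $x$ in a unit direction $J_0$. Then $J_{n+1}=(\Id+\nabla_x\Phi_h)J_n$. Both $\E\nabla_x\Phi_h$ and $\E|\nabla_x\Phi_h|^2$ are $O(h)$. Hence $\E|J_n|^2\le(1+Ch)^n\le C$ for $n\le n_h$.

On the support of the modified noise, $\nabla_G\Phi_h=\sqrt h(\sigma+o(1))$ is invertible. Define
\[
v_n=(\nabla_G\Phi_h)^{-1}(\Id+\nabla_x\Phi_h)J_n,\qquad S_n=-\operatorname{div}_Gv_n-v_n\cdot\nabla\log q,
\]
evaluated at $(X_n,\zeta_n)$. We have $|v_n|+|\nabla_Gv_n|\le Ch^{-1/2}|J_n|$, so $\E S_n^2\le C/h$. Integration by parts in $G_n$ shows that the $S_n$ are martingale differences. For smooth $\varphi$ and each $n<n_h$, it also gives
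\[
J_0\cdot\nabla\widetilde P^{n_h}\varphi(x)=\E\big[J_{n+1}\cdot(\nabla\widetilde P^{n_h-n-1}\varphi)(X_{n+1})\big]=\E[S_n\varphi(X_{n_h})].
\]
Averaging over $n$ yields
\[
|\nabla\widetilde P^{n_h}\varphi|\le n_h^{-1}(Cn_h/h)^{1/2}\sup|\varphi|\le C\sup|\varphi|.
\]
This proves \eqref{eq:tvlip}.

Choose a ball $\mathcal U$ on which the right side of \eqref{eq:tvlip} is at most $1/2$ for small $h$. Take a smooth nonzero function $0\le\varphi\le\mathbf 1_{\mathcal U}$. The telescoping sum in the proof of \eqref{eq:marg} gives $P_h^{n_h}\varphi=\e^{n_hh\cL}\varphi+O(h^p)$ uniformly in $x$. The transition density of \eqref{eq:sde} is bounded below for times in $[1,2]$. Hence $P_h^{n_h}(x,\mathcal U)\ge c_0>0$ for all $x$ and all small $h$.

Two independent copies of the chain are thus both in $\mathcal U$ after $n_h$ steps with probability at least $c_0^2$. Therefore
\[
\sup_{x,y}d_{\mathrm{TV}}\big(P_h^{2n_h}(x,\cdot),P_h^{2n_h}(y,\cdot)\big)\le1-c_0^2/2 .
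\]
So $P_h^{2n_h}$ contracts the total variation distance by a factor independent of $h$. This gives the existence of $\mu_h$ and Assumption~\ref{a:erg}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKR} G.~Arampatzis, M.~A. Katsoulakis and L.~Rey-Bellet, \emph{Efficient estimators for likelihood ratio sensitivity indices of complex stochastic dynamics}, J. Chem. Phys. 144 (2016); arXiv:1510.05439.
\bibitem{BR} V.~Bally and C.~Rey, \emph{Approximation of Markov semigroups in total variation distance}, Electron. J. Probab. 21 (2016).
\bibitem{survey} N.~Blassel, L.~Carillo, S.~Darshan, R.~Gastaldello, A.~Iacobucci, E.~Marini, R.~Santet, X.~Shang, G.~Stoltz and U.~Vaes, \emph{Mathematical analysis and numerical methods for the computation of transport coefficients in molecular dynamics}, arXiv:2605.10507 (2026).
\bibitem{EL} K.~D. Elworthy and X.-M. Li, \emph{Formulae for the derivatives of heat semigroups}, J. Funct. Anal. 125 (1994), 252--286.
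\bibitem{Glynn} P.~W. Glynn, \emph{Likelihood ratio gradient estimation for stochastic systems}, Commun. ACM 33 (1990), 75--84.
\bibitem{GO} P.~W. Glynn and M.~Olvera-Cravioto, \emph{Likelihood ratio gradient estimation for steady-state parameters}, Stoch. Syst. 9 (2019), 83--100.
\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{KP} P.~E. Kloeden and E.~Platen, \emph{Numerical Solution of Stochastic Differential Equations}, Springer, 1992.
\bibitem{Kopec} M.~Kopec, \emph{Weak backward error analysis for Langevin process}, BIT 55 (2015), 1057--1103.
\bibitem{Kulik} A.~M. Kulik, \emph{Malliavin calculus for difference approximations of multidimensional diffusions: truncated local limit theorem}, arXiv:0801.2319 (2008).
\bibitem{LMS} B.~Leimkuhler, C.~Matthews and G.~Stoltz, \emph{The computation of averages from equilibrium and nonequilibrium Langevin molecular dynamics}, IMA J. Numer. Anal. 36 (2016), 13--79.
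\bibitem{LS} T.~Leli\`evre and G.~Stoltz, \emph{Partial differential equations and stochastic methods in molecular dynamics}, Acta Numer. 25 (2016), 681--880.
\bibitem{MST} J.~C. Mattingly, A.~M. Stuart and M.~V. Tretyakov, \emph{Convergence of numerical time-averaging and stationary measures via Poisson equations}, SIAM J. Numer. Anal. 48 (2010), 552--577.
\bibitem{PSW} P.~Plech\'a\v{c}, G.~Stoltz and T.~Wang, \emph{Convergence of the likelihood ratio method for linear response of non-equilibrium stationary states}, ESAIM Math. Model. Numer. Anal. 55 (2021), S593--S623. We refer to the version arXiv:1910.02479.
\bibitem{PSW2} P.~Plech\'a\v{c}, G.~Stoltz and T.~Wang, \emph{Martingale product estimators for sensitivity analysis in computational statistical physics}, arXiv:2112.00126 (2021).
\bibitem{Talay} D.~Talay, \emph{Stochastic Hamiltonian systems: exponential convergence to the invariant measure, and discretization by the implicit Euler scheme}, Markov Process. Related Fields 8 (2002), 163--198.
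\bibitem{TT} D.~Talay and L.~Tubaro, \emph{Expansion of the global error for numerical schemes solving stochastic differential equations}, Stochastic Anal. Appl. 8 (1990), 483--509.
\bibitem{WP} T.~Wang and P.~Plech\'a\v{c}, \emph{Steady-state sensitivity analysis of continuous time Markov chains}, SIAM J. Numer. Anal. 57 (2019); arXiv:1804.00585.
\bibitem{WA} P.~B. Warren and R.~J. Allen, \emph{Steady-state parameter sensitivity in stochastic modeling via trajectory reweighting}, J. Chem. Phys. 136 (2012); arXiv:1202.4704.
\end{thebibliography}

\end{document}
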